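# When are the two-sided multiplications on a C\*-algebra norm closed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogić and Timoney determined when the maps $y\mapsto ayb$ form a norm closed set on a homogeneous C\*-algebra. We solve this problem for every separable C\*-algebra without nonzero commutative ideals. The set is closed exactly when the algebra is quasi-standard and its Glimm bundle contains no phantom line bundle over an open set. We also settle the case of multiplier coefficients. Finally, we construct compact metrizable spaces $X$ of every finite dimension $d\ge3$ for which the two-sided multiplications on $C(X,M_n)$ are closed.

## 1. Introduction

For a C\*-algebra $A$, put $M_{a,b}(y)=ayb$ and
$$\mathrm{TM}_0(A)=\{M_{a,b}:a,b\in A\},\qquad \mathrm{TM}(A)=\{M_{a,b}:a,b\in M(A)\}.$$
Closedness of these sets refers to the operator norm. Ideals are closed and two-sided. A complex line bundle is *phantom* if it is nontrivial but is trivial on every compact subset of its base.

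### Previous results

The best results I know of are those of Gogić and Timoney [GT].

* If $A$ is prime, both sets are closed [GT, Theorem 3.4].
* If $A=\Gamma_0(\mathcal E)$ is homogeneous, then $\mathrm{TM}_0(A)$ fails to be closed if and only if $\mathcal E$ has a phantom line subbundle over a σ-compact open set. In that case $\mathrm{TM}(A)$ also fails to be closed [GT, Corollary 6.12].
* For $n$-homogeneous $A$ with $n\ge2$, this happens whenever the spectrum is a manifold or CW-complex of finite dimension at least 3 [GT, Theorem 6.18].

Related work [S, AST, G] determines when the central Haagerup tensor product embeds, injectively or isometrically, in the completely bounded maps. Those properties do not decide closedness (Example 3.4).

### New results

For $P,Q\in\operatorname{Prim}A$, write $P\sim Q$ if they have no disjoint neighbourhoods. Following Archbold and Somerset [AS1], $A$ is *quasi-standard* if $\sim$ is an equivalence relation and saturations of open sets are open.

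In that case the *Glimm space* $X_A=\operatorname{Prim}A/\!\sim$ is locally compact Hausdorff. Moreover, $A=\Gamma_0(\mathcal E_A)$ for a continuous C\*-bundle $\mathcal E_A$ over $X_A$ with fibres $A_x=A/\bigcap_{P\in x}P$ [AS1]. This bundle need not be locally trivial. A *line subbundle* over an open set is a family of one-dimensional subspaces $L_x\subset A_x$ that is locally spanned by a continuous section.

Call $A$ *nowhere commutative* if it has no nonzero commutative ideal. For $n$-homogeneous algebras this means $n\ge2$.

Call $A$ *ccc* if every disjoint family of nonempty open subsets of $\operatorname{Prim}A$ is countable. Any algebra acting faithfully on a separable Hilbert space is ccc. This includes separable algebras and their multiplier algebras.

**Theorem A.** *Let $A$ be nowhere commutative and separable, or more generally ccc. Then $\mathrm{TM}_0(A)$ is closed if and only if both of the following hold:*

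1. *$A$ is quasi-standard;*
2. *$\mathcal E_A$ has no phantom line subbundle over any σ-compact open subset of $X_A$.*

*For an arbitrary quasi-standard C\*-algebra, with no further hypotheses, closedness of $\mathrm{TM}_0(A)$ is equivalent to (2).*

Prime and homogeneous algebras are quasi-standard, so this contains both characterizations of $\mathrm{TM}_0(A)$ quoted above. The main new point is that no bundle structure is assumed: closedness forces it. Theorem 4.2 also describes the closure for every quasi-standard algebra.

Recall that an algebra is *quasi-central* if no primitive ideal contains its centre.

**Theorem B.** *Let $A$ be separable and nowhere commutative. Then $\mathrm{TM}(A)$ is closed if and only if $\mathrm{TM}_0(A)$ is closed and $A=A_1\oplus A_2$, where $A_1$ is quasi-central and $A_2$ is a $c_0$-direct sum of prime C\*-algebras. Either summand may be zero.*

Thus the two closedness properties agree for separable homogeneous algebras. They differ for $C[0,1]\otimes\mathcal K$.

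Call a locally compact Hausdorff space *phantom-free* if none of its σ-compact open subsets carries a phantom line bundle. The next theorem shows that the third result of [GT] does not extend to general spectra, however large their dimension.

**Theorem C.** *For every integer $d\ge3$ there is a phantom-free compact metrizable space $X$ of covering dimension $d$. In particular, $\mathrm{TM}(C(X,M_n))$ is closed for every $n$.*

The hypothesis on commutative ideals cannot be removed from Theorem A (Example 4.3). For algebras that neither satisfy the hypotheses of Theorem A nor are quasi-standard, we prove only a necessary condition (Proposition 3.3).

## 2. Recovering tensors from operators

Tensors carry the injective Banach space norm
$$\|u\|_\varepsilon=\sup\{|(f\otimes g)(u)|:\|f\|,\|g\|\le1\}.$$
The supremum may be restricted to norming sets of functionals.

Let $m^P\in M(A/P)$ be the image of $m\in M(A)$. The function $P\mapsto\|m^P\|$ is lower semicontinuous. For a finite sum $u=\sum a_i\otimes b_i$ with coefficients in $M(A)$, put
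$$T_u=\sum M_{a_i,b_i},\qquad u^{P,Q}=\sum a_i^P\otimes b_i^Q .$$
The following lemma is a quantitative form of Somerset's use of 2-primal ideals in [S].

**Lemma 2.1.** *If $P\sim Q$, then $\|u^{P,Q}\|_\varepsilon\le\|T_u\|$.*

*Proof.* Let $\pi$ be an irreducible representation with kernel $R$, extended to $M(A)$. By Kaplansky density,
$$\Big\|\sum\pi(a_i)y\pi(b_i)\Big\|\le\|T_u\|$$
for every contraction $y$ on the representation space. Taking $y$ of rank one gives
$$\Big|\sum\langle\pi(a_i)\xi,\eta\rangle\langle\pi(b_i)\xi',\eta'\rangle\Big|\le\|T_u\|$$
for all unit vectors. Vector functionals are norming, so $\|u^{R,R}\|_\varepsilon\le\|T_u\|$.

Fix $\delta>0$. The set $C=\{\sum\lambda_i a_i:|\lambda_i|\le\|b_i\|\}$ is compact. Hence, for $R$ in a neighbourhood of $P$, we have $\|m^P\|\le\|m^R\|+\delta$ for all $m\in C$. Slicing in the second variable gives
$$\|u^{P,S}\|_\varepsilon\le\|u^{R,S}\|_\varepsilon+\delta\qquad(S\in\operatorname{Prim}A).$$
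The symmetric statement holds on a neighbourhood of $Q$. For $R$ in both neighbourhoods,
$$\|u^{P,Q}\|_\varepsilon\le\|u^{R,R}\|_\varepsilon+2\delta\le\|T_u\|+2\delta.\qquad\square$$

**Corollary 2.2.** *Let $A$ be quasi-standard and let $u=a\otimes b-c\otimes d$ have coefficients in $M(A)$. Write $u(x)$ for its image in $M(A_x)\otimes M(A_x)$. Then*
$$\sup_x\|u(x)\|_\varepsilon\le\|M_{a,b}-M_{c,d}\|\le2\sup_x\|u(x)\|_\varepsilon. \tag{2.1}$$

*Proof.* Since $\|m(x)\|=\sup_{P\in x}\|m^P\|$, we have $\|u(x)\|_\varepsilon=\sup_{P,Q\in x}\|u^{P,Q}\|_\varepsilon$. Lemma 2.1 gives the first inequality.

Using an Auerbach basis for the span of its first legs, a tensor $v$ of rank at most two is a sum of at most two elementary tensors, each of norm at most $\|v\|_\varepsilon$. Thus $\|T_v\|\le2\|v\|_\varepsilon$. Apply this in each fibre. $\square$

## 3. Closedness forces quasi-standardness

If $cAb=0$, then $M_{e+t^{-1}c,\;b+td}=M_{e,b}+M_{c,d}+tM_{e,d}$ for $t>0$. Therefore, for $b,c,d,e\in A$,
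$$cAb=0\quad\Longrightarrow\quad M_{e,b}+M_{c,d}\in\overline{\mathrm{TM}_0(A)}. \tag{3.1}$$
This is the familiar degeneration of rank-one matrix completion, in which an unobserved entry tends to infinity.

**Lemma 3.1.** *Suppose that $P\in\operatorname{int}\overline O$ whenever $O\subset\operatorname{Prim}A$ is open and $P\sim Q$ for some $Q\in O$. Then $A$ is quasi-standard.*

*Proof.* Let $P_1\sim P_2\sim P_3$. If $P_1$ and $P_3$ had disjoint open neighbourhoods $O_1$ and $O_3$, then $P_2$ would belong to $\operatorname{int}\overline{O_1}\cap\operatorname{int}\overline{O_3}=\emptyset$. So $\sim$ is transitive.

Now let $O$ be open and $P\sim Q\in O$. By local compactness of $\operatorname{Prim}A$, choose a compact neighbourhood $C\subset O$ of $Q$. Every point of $\overline C$ is equivalent to a point of $C$, since otherwise compactness would give it a neighbourhood missing $C$. Thus $\operatorname{int}\overline C$ is a neighbourhood of $P$ contained in the saturation of $O$. $\square$

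**Proposition 3.2.** *If $A$ is ccc and nowhere commutative, and $\mathrm{TM}_0(A)$ is closed, then $A$ is quasi-standard.*

*Proof.* Suppose not. Lemma 3.1 gives an open set $O$ and points $P\sim Q\in O$ such that
$$P\in\overline D,\qquad D=\operatorname{Prim}A\setminus\overline O.$$
Also $P\notin D$, since $P\sim Q$. Let $I_O$ and $I_D$ be the ideals corresponding to $O$ and $D$. They are orthogonal.

For $a\in A$, let $o(a)$ be the open set $\{R:a^R\ne0\}$. Choose a maximal family of norm-one elements $c_k\in I_D$ with $c_k^2=0$ and with the sets $o(c_k)$ pairwise disjoint. The family is countable.

Every noncommutative C\*-algebra contains a nonzero square-zero element (Kaplansky; see [Di, 2.12.21]). Hence every nonzero ideal of $A$ contains one. By maximality, $\bigcup o(c_k)$ is dense in $D$. So $c=\sum2^{-k}c_k\in I_D$ satisfies
$$c^2=0,\qquad c^P=0,\qquad P\in\overline{o(c)}.$$

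Choose $b\in I_O$ with $b^Q\ne0$, and $e\ge0$ in $A$ with $e^P\ne0$. By (3.1) and closedness,
$$M_{e,b}+M_{c,c}=M_{r,s}$$
for some $r,s\in A$. Apply Lemma 2.1 to $e\otimes b+c\otimes c-r\otimes s$.

At $(P,Q)$ it gives $r^P\otimes s^Q=e^P\otimes b^Q\ne0$. Thus $r^P$ is a nonzero multiple of a nonzero positive element, and $r^2\notin P$.

At $(R,R)$ with $R\in o(c)$ it gives $r^R\otimes s^R=c^R\otimes c^R\ne0$. Thus $r^R\in\mathbb Cc^R$, and $r^2\in R$.

The set $\{R:r^2\in R\}$ is closed and contains $o(c)$, so it contains $P$. This is a contradiction. $\square$

**Proposition 3.3.** *For any C\*-algebra $A$, closedness of $\mathrm{TM}_0(A)$ implies that $\sim$ is transitive.*

*Proof.* Suppose $P\sim Q\sim R$ but $P\not\sim R$. Choose orthogonal ideals $I,J$ and elements $c\in I\setminus P$ and $b\in J\setminus R$. The two inseparability relations force $I,J\subset Q$. Take $e\notin Q$.

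By (3.1) and closedness, $M_{e,b}+M_{c,e}=M_{r,s}$ for some $r,s$. Lemma 2.1 gives $s^Q\ne0$ at $(P,Q)$, and $r^Q\ne0$ at $(Q,R)$. At $(Q,Q)$ it gives $r^Q\otimes s^Q=0$, a contradiction. $\square$

**Example 3.4.** Let $A$ consist of the sequences $(y_k)$ in $M_2$ such that, for some $\alpha,\beta\in\mathbb C$,
$$y_{2k}\to\operatorname{diag}(\alpha,\beta),\qquad y_{2k+1}\to\operatorname{diag}(\alpha,\alpha).$$
The even evaluations together with the character $\beta$ form an open set whose saturation is not open. Hence $\mathrm{TM}(A)$ is not closed. Yet the spectrum is countable, and every Glimm ideal is primal, so the central Haagerup tensor product embeds isometrically [S].

## 4. The closure for quasi-standard algebras

In a continuous Banach bundle, suppose $s$ is a nowhere vanishing continuous section and $\lambda$ is a scalar function with $\lambda s$ continuous. Then $\lambda$ is continuous, because
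$$|\lambda(x)-\lambda(x_0)|\,\|s(x)\|=\|(\lambda s)(x)-\lambda(x_0)s(x)\|.$$
In particular, line subbundles are line bundles in the usual sense.

The next lemma extends [GT, Corollary 3.2 and Corollary 6.5]. A partition of unity replaces the fibrewise inner product used there.

**Lemma 4.1.** *Let $a_n,b_n$ be continuous sections of a continuous Banach bundle over a compact Hausdorff space. Suppose $a_n(x)\otimes b_n(x)$ is uniformly Cauchy and always has norm at least $\eta>0$. Then it converges uniformly to $a(x)\otimes b(x)$ for continuous sections $a,b$.*

*Proof.* Rescale so that $\|a_n(x)\|=1$. Then $\|b_n(x)\|\ge\eta$, and the $b_n$ are uniformly bounded. Pass to a subsequence for which successive tensors differ everywhere by less than $\eta2^{-n}$, for $n\ge1$.

At a point $x$, slice by a functional of norm at most $1/\eta$ taking the value $1$ at $b_n(x)$. This gives a scalar $\lambda$ with
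$$\|a_n(x)-\lambda a_{n+1}(x)\|<2^{-n}.$$
The condition is open in $x$ and convex in $\lambda$. A partition of unity therefore gives a continuous function $\lambda_n$ satisfying it everywhere. Since $\big||\lambda_n|-1\big|<2^{-n}$, the function $\mu_n=\lambda_n/|\lambda_n|$ satisfies $\|a_n-\mu_na_{n+1}\|<2^{1-n}$.

Multiply $a_n$ by $\mu_1\cdots\mu_{n-1}$ and $b_n$ by its conjugate. The tensors are unchanged, and $(a_n)$ is now uniformly Cauchy. So is $(b_n)$, because pointwise
$$\|b_n-b_m\|\le\|a_n\otimes b_n-a_m\otimes b_m\|_\varepsilon+\|a_n-a_m\|\,\|b_m\|.$$
Take the limits. $\square$

Let $A$ be quasi-standard, and write $X=X_A$ and $\mathcal E=\mathcal E_A$. Let $\mathcal R$ be the set of families $u=(u_x)_{x\in X}$ of elementary tensors $u_x\in A_x\otimes A_x$ such that:

* $x\mapsto\|u_x\|$ belongs to $C_0(X)$;
* on every compact subset $K$ of $U_u=\{x:u_x\ne0\}$, we have $u=a\otimes b$ for continuous sections $a,b$ over $K$.

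The set $U_u$ is open and σ-compact. The first legs of $u$ form a line subbundle $L_u$ over $U_u$ that is trivial on compact sets.

**Theorem 4.2.** *The formula $(\phi_u y)(x)=T_{u_x}(y(x))$ defines a bijection $u\mapsto\phi_u$ from $\mathcal R$ onto $\overline{\mathrm{TM}_0(A)}$. Moreover:*

1. *$\phi_u\in\mathrm{TM}_0(A)$ if and only if $L_u$ is trivial.*
2. *Every line subbundle over a σ-compact open set that is trivial on compact sets equals $L_u$ for some $u\in\mathcal R$.*

*Proof.* Let $\mathcal R_0\subset\mathcal R$ consist of the families $a(x)\otimes b(x)$ with $a,b\in A$. Give $\mathcal R$ the uniform metric. By (2.1), $\mathcal R_0\to\mathrm{TM}_0(A)$ is a bi-Lipschitz bijection. We show that $\mathcal R$ is the completion of $\mathcal R_0$.

For a Cauchy sequence in $\mathcal R_0$, the norm functions converge uniformly to some $h\in C_0(X)$. The sequence tends to zero where $h=0$, and Lemma 4.1 applies to a tail on each compact subset of $\{h>0\}$. So the sequence converges pointwise, and hence uniformly, to a member of $\mathcal R$.

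Conversely, let $u\in\mathcal R$ and $\delta>0$. Write $u=a\otimes b$ on the compact set $\{\|u_x\|\ge\delta\}$. Multiply both sections by $(1-\delta/\|u_x\|)^{1/2}$ and extend them by zero. The resulting sections belong to $A$, and their tensor product is within $\delta$ of $u$.

The bijection therefore extends to the completions. The formula for $\phi_u$ persists by the fibrewise estimate in Corollary 2.2.

(1) If $\phi_u=M_{a,b}$ with $a,b\in A$, injectivity gives $u=a\otimes b$, so $a$ trivializes $L_u$. Conversely, let $s$ be a norm-one continuous section of $L_u$. Write $u=s\otimes t$ on $U_u$. Locally $u=a\otimes b$ and $a=\lambda s$ with $\lambda$ continuous, so $t=\lambda b$ is continuous. The sections
$$\|u_x\|^{1/2}s(x),\qquad\|u_x\|^{-1/2}t(x) \tag{4.1}$$
both have norm $\|u_x\|^{1/2}$. Extended by zero, they belong to $A$ and factor $u$.

(2) Given such a subbundle $L$ over $U$, choose $h\ge0$ in $C_0(X)$ with $\{h>0\}=U$. Put $u_x=h(x)\,v\otimes v^*$ for any unit vector $v\in L_x$, and $u_x=0$ off $U$. This does not depend on $v$. Over a compact subset of $U$ we can choose $v$ continuously. So $u\in\mathcal R$ and $L_u=L$. $\square$

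**Proof of Theorem A.** Theorem 4.2 gives the assertion about quasi-standard algebras. Proposition 3.2 gives the rest. $\square$

**Example 4.3.** The unitization $A$ of $\mathcal K\oplus c_0$ is not quasi-standard, since the saturation of the open point $\operatorname{Prim}\mathcal K$ is not open. Nevertheless $\mathrm{TM}(A)$ is closed.

Indeed, let $\chi$ be the character of $\widetilde{\mathcal K}$. Then $A$ consists of the pairs $(a,g)\in\widetilde{\mathcal K}\oplus C(\mathbb N\cup\{\infty\})$ with $\chi(a)=g(\infty)$. A limit of two-sided multiplications acts on the prime quotient $\widetilde{\mathcal K}$ as some $M_{a,b}$. On the other quotient it is multiplication by some $f$ with $f(\infty)=\chi(a)\chi(b)$.

It suffices to write $f=gh$ with $g(\infty)=\chi(a)$ and $h(\infty)=\chi(b)$. If one prescribed value is nonzero, take that factor constant. Otherwise take $g=|f|^{1/2}$, and $h=f/g$ where $f\ne0$ and $h=0$ elsewhere.

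## 5. Proof of Theorem B

The splitting in Theorem B is modelled on Archbold and Somerset's analysis of when a multiplier algebra is a continuous bundle [AS2]. We give a direct argument.

**Necessity.** Put $B=M(A)$. The unit ball of $A$ is strictly dense in that of $B$, so $M_{a,b}-M_{c,d}$ has the same norm on both algebras. Hence $\mathrm{TM}_0(B)$ is closed. The algebra $B$ is ccc, and it is nowhere commutative because $A$ is an essential ideal. So $B$ satisfies (1) and (2) of Theorem A.

Since $\operatorname{Prim}A$ is open in $\operatorname{Prim}B$, the algebra $A$ is quasi-standard, and inclusion induces an open embedding $\iota:X=X_A\to X_B$. For $a\in A$ we have $\|a(\iota x)\|=\|a(x)\|$. Thus $\mathcal E_A$ embeds in $\mathcal E_B|_{\iota X}$ and inherits (2). It follows that $\mathrm{TM}_0(A)$ is closed.

By the Dauns–Hofmann theorem, central elements act as scalars on the fibres. Let $X_1\subset X$ be the open set where some element of $Z(A)$ is nonzero. We claim that every point outside $X_1$ is isolated.

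Suppose $x_0\notin X_1$ is not isolated, and let $h\in A$ be strictly positive. There cannot be an open neighbourhood $V$ of $x_0$ and a $\delta>0$ such that
$$\operatorname{sp}h(y)\cap(0,\delta)=\emptyset\qquad(y\in V\setminus\{x_0\}).$$
Otherwise, continuity of the bundle would give the same gap at $x_0$. Then $f(t)=\min(t/\delta,1)$ would make $f(h)$ the unit of every fibre over $V$. So $gf(h)$ would be central for all $g\in C_c(V)$, contrary to $x_0\notin X_1$.

Since $X$ is metrizable, there are therefore distinct points $y_k\to x_0$, with $y_k\ne x_0$, and numbers $t_k\in\operatorname{sp}h(y_k)$ with $0<t_k\to0$. Choose $[0,1]$-valued functions $g_k\in C_c(X)$ with disjoint supports and $g_k(y_k)=1$. Choose $[0,1]$-valued functions $f_k\in C_c(0,2t_k)$ with $f_k(t_k)=1$. Put
$$b=\sum_{k\text{ even}}g_kf_k(h).$$
The partial sums are self-adjoint contractions and become norm Cauchy after multiplication by $h$. So the series converges strictly in $B$.

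The central multiplier $g_k$ acts as $1$ on $B_{\iota y_k}$. Considering $g_kb$ shows that $\|b(\iota y_k)\|$ equals $1$ for even $k$ and $0$ for odd $k$. This contradicts continuity of $\mathcal E_B$ at $\iota x_0$ and proves the claim.

Thus $X_2=X\setminus X_1$ is clopen and discrete. The summand over $X_1$ is quasi-central. If $x\in X_2$, then $\operatorname{Prim}A_x$ is open in $\operatorname{Prim}A$ and any two of its points are inseparable. Hence $A_x$ is prime.

**Sufficiency.** By Theorem A, $A$ is quasi-standard and satisfies (2). The given splitting yields $X=X_1\sqcup X_2$ with $X_2$ discrete.

Near each point of $X_1$, some central element of $A$ is the fibrewise unit. Therefore $M(A)$ is the algebra of bounded continuous sections of a continuous bundle $\mathcal M$, equal to $\mathcal E_A$ over $X_1$ and with fibres $M(A_x)$ over $X_2$.

Take a Cauchy sequence in $\mathrm{TM}(A)$. By (2.1) and Lemma 4.1, its tensors converge uniformly to a family $u$ of elementary tensors with bounded continuous norm. This family factors continuously on compact subsets of $U=\{u\ne0\}$, and $U$ is σ-compact by separability.

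The bundle of first legs is trivial over $U\cap X_1$ by (2), and over $U\cap X_2$ by discreteness. Formula (4.1) factors $u$ into bounded continuous sections $a,b$ of $\mathcal M$. By (2.1), the sequence converges to $M_{a,b}$. $\square$

## 6. Topological criteria

From now on $H^*$ denotes Čech cohomology, with integer coefficients unless stated otherwise. Line bundles over paracompact Hausdorff spaces are classified by $H^2$.

**Corollary 6.1.** *Let $B$ be any separable C\*-algebra, and let $D=M_n$ with $n\ge2$, or $D=\mathcal K$. Then $\mathrm{TM}_0(B\otimes D)$ is closed if and only if $B$ is quasi-standard and $X_B$ is phantom-free.*

*Proof.* The algebra $B\otimes D$ is nowhere commutative and has the same primitive ideal space as $B$. By Theorem A, it suffices to show, for quasi-standard $B$, that each phantom line bundle $L$ over an open set $U\subset X_B$ embeds in the Glimm bundle.

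Choose a proper continuous map $p:U\to[0,\infty)$. The sets $p^{-1}(\mathbb R\setminus\mathbb Z)$ and $p^{-1}(\mathbb R\setminus(\mathbb Z+\frac12))$ cover $U$. Each is a disjoint union of relatively compact open sets, so $L$ is trivial on each. A partition of unity now embeds $L$ in $U\times\mathbb C^2$.

If $h\in B$ is strictly positive, the sections $h\otimes e_{11}$ and $h\otimes e_{22}$ are everywhere linearly independent. They give the required embedding. $\square$

**Corollary 6.2.** *Let $A$ be quasi-standard and nowhere commutative, and suppose $X_A$ is a compact polyhedron. Then $\mathrm{TM}_0(A)$ is closed if and only if $\dim X_A\le2$.*

*Proof.* The set $\{x:\dim A_x\ge2\}$ is dense. If $\dim X_A\ge3$, there is therefore an open set homeomorphic to $\mathbb R^k$, with $k\ge3$, on which two sections are linearly independent. By [GT, Propositions 6.14 and 6.16], some open $\Omega\subset\mathbb R^3$ carries a phantom line bundle. Its pullback to $\Omega\times\mathbb R^{k-3}$ is phantom and embeds in $\mathcal E_A$ as above.

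Now let $\dim X_A\le2$. Fix a triangulation and an open set $U$. Let $K$ be the union of the closed triangles contained in $U$, and put $Y=K\cup(U\cap X_A^{(1)})$. By excision, $H^2(Y,K)=0$ and
$$H^2(U,Y)=\bigoplus_{\text{triangles }\sigma\not\subset U}H^2(U\cap\sigma,U\cap\partial\sigma).$$
Each summand vanishes, since $U\cap\sigma$ is a surface with boundary having no compact component. Thus $H^2(U)\to H^2(K)$ is injective, and $U$ carries no phantom line bundle. $\square$

## 7. Proof of Theorem C

We use the method of solving countably many extension problems along an inverse sequence, which is standard in cohomological dimension theory [Dr]. The additional task here is to keep certain ranks finite while doing so.

For compact spaces $K\subset L\subset P$, put
$$N_P(K)=\operatorname{coker}\big(H^1(P)\to H^1(K)\big)\subset H^2(P,K),$$
$$q_P(K,L)=\operatorname{rank}\operatorname{im}\big(N_P(L)\to N_P(K)\big).$$
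The rank can be computed with rational coefficients.

**Lemma 7.1.** *Let $U$ be open in a compact metrizable space $X$. Suppose $U=\bigcup K_j$, where $K_j\subset L_j\subset\operatorname{int}K_{j+1}$ are compact. If every $N_X(K_j)$ is a $\mathbb Q$-vector space and every $q_X(K_j,L_j)$ is finite, then $U$ carries no phantom line bundle.*

*Proof.* For fixed $j$, the images of $N_X(K_i)$ in $N_X(K_j)$, for $i>j$, are decreasing finite-dimensional $\mathbb Q$-spaces. So they stabilize. Their preimages in $H^1(K_j)$ are the images of $H^1(K_i)$. Thus $(H^1(K_j))$ satisfies the Mittag-Leffler condition, and $\varprojlim^1H^1(K_j)=0$.

Suppose a Hermitian line bundle has unit sections $s_j$ over $K_j$. The ratios $s_{j+1}/s_j$ define classes in $H^1(K_j)=[K_j,\mathbb T]$. Since $\varprojlim^1$ vanishes, we can multiply the $s_j$ by circle-valued functions so that all these ratios have continuous logarithms. Extending the logarithms by Tietze's theorem, we adjust the sections successively until they agree. They then trivialize the bundle. $\square$

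### Three moves

Fix $d\ge3$. Polyhedra are compact, and maps between them are piecewise linear. Let $P$ be a polyhedron equipped with a finite family $\mathcal F$ of pairs $(K,L)$ of subpolyhedra with $K\subset\operatorname{int}L$.

For $f:P'\to P$, write $D'=f^{-1}(D)$ and equip $P'$ with the pairs $(K',L')$. Call $f$ *admissible* if it is injective on $H^d(-;\mathbb Q)$ and
$$q_{P'}(K',L')=q_P(K,L)\qquad((K,L)\in\mathcal F).$$
Composites of admissible maps are admissible.

Call a subset of $P$ *small* if, for each $(K,L)\in\mathcal F$, it is contained in $L$ or disjoint from $K$. Sets of sufficiently small diameter are small. Subsets and preimages of small sets are small.

Let $m\ge2$, and let $\beta:H^1(-;\mathbb Z/m)\to H^2(-)$ be the Bockstein homomorphism.

**Move 1.** *For subpolyhedra $C_0\subset C\subset P$ and $e\in H^1(C,C_0;\mathbb Z/m)$, there is an admissible $f$ such that $f^*e$ extends to $H^1(P',C_0';\mathbb Z/m)$.*

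*Proof.* The even-dimensional skeleta of the standard infinite lens space $K(\mathbb Z/m,1)$ are rationally acyclic. So $e$ is induced by a map $g:(C,C_0)\to(F,*)$ into a connected, rationally acyclic polyhedron $F$. Extend $g$ to a regular neighbourhood $C^+$ of $C$, and put
$$P'=\operatorname{graph}(g)\cup\big(\overline{P\setminus C^+}\times F\big)\subset P\times F.$$
Let $f$ be the first projection. Its fibres are points or copies of $F$. By the Vietoris–Begle theorem, $H^*(D;\mathbb Q)\to H^*(D';\mathbb Q)$ is an isomorphism for every compact $D\subset P$. So $f$ is admissible. The second projection gives the extension. $\square$

**Move 2.** *If $C$ is a subpolyhedron with $P\setminus C$ small, and $e\in H^1(P,C;\mathbb Z/m)$, there is an admissible $f$ with $f^*\beta e=0$ in $H^2(P',C')$.*

*Proof.* Let $C^+$ be a regular neighbourhood of $C$. Then $B=\overline{P\setminus C^+}$ is small and misses $C$.

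Represent $e$ by a principal $\mathbb Z/m$-cover $\widetilde P\to P$ with a section over $C^+$. Regard $\mathbb Z/m$ as a subgroup of $S^1=\mathbb R/\mathbb Z$, and form the circle bundle $T=\widetilde P\times_{\mathbb Z/m}S^1$. It has an induced section $s$ over $C^+$. The map $t[p,\theta]=m\theta$ from $T$ to $S^1$ satisfies $t\circ s=0$. Put
$$P'=s(C^+)\cup T|_B,$$
and let $f$ be the bundle projection. Note that $C'=s(C)$.

The pullback of $\widetilde P$ to $T$ is induced by $t$ from the $m$-fold cover of the circle, compatibly with the given section. Hence $f^*e$ is the reduction of an integral class in $H^1(P',C')$. Its Bockstein vanishes.

To prove admissibility, for a subpolyhedron $D\subset P$ put
$$D''=(D\times\{0\})\cup((D\cap B)\times S^1).$$
The map $(f,t):D'\to D''$ is a homeomorphism from $s(D\cap C^+)$ onto $(D\cap C^+)\times\{0\}$. Over $D\cap B$ it is the quotient by $\mathbb Z/m$. This group acts through the connected group $S^1$, so transfer shows that the quotient map is a rational cohomology isomorphism. The intersections of the two pieces correspond homeomorphically. By Mayer–Vietoris, $D'\to D''$ is a rational cohomology isomorphism.

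Since $D''$ retracts onto $D$, the map $f^*$ is rationally injective. Moreover, naturally in $D$,
$$H^1(D';\mathbb Q)\cong H^1(D;\mathbb Q)\oplus H^0(D\cap B;\mathbb Q).$$
Consequently
$$N_{P'}(D')\otimes\mathbb Q\cong(N_P(D)\otimes\mathbb Q)\oplus\operatorname{coker}\big(H^0(B;\mathbb Q)\to H^0(D\cap B;\mathbb Q)\big).$$
For $(K,L)\in\mathcal F$, smallness of $B$ makes the last summand vanish for $D=L$ or for $D=K$. Thus $q$ is unchanged. $\square$

**Move 3.** *There is an admissible $f:P'\to P$ with $\dim P'\le d$.*

*Proof.* Triangulate $P$ so that all sets occurring in $\mathcal F$ are subcomplexes, and include the $d$-skeleton. This is injective on $H^d(-;\mathbb Q)$ and preserves $H^1$ of subcomplexes. $\square$

**Lemma 7.2.** *For a subpolyhedron $D\subset P$, every torsion class in $H^2(P,D)$ is killed by some admissible map.*

*Proof.* Write the class as $\beta e$ with $e\in H^1(P,D;\mathbb Z/m)$. Using open stars in a fine triangulation, write $D=C_1\cap\dots\cap C_r$, where the $C_i$ are subpolyhedra with small complements. We keep the same names for pullbacks.

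We first show that, after an admissible map, $e$ is a sum of classes coming from the groups $H^1(P,C_i;\mathbb Z/m)$. For $r\ge2$, put $E=C_2\cap\dots\cap C_r$. By excision,
$$H^1(C_1\cup E,C_1;\mathbb Z/m)\cong H^1(E,D;\mathbb Z/m).$$
After Move 1 there is therefore $e_1\in H^1(P,C_1;\mathbb Z/m)$ agreeing with $e$ on $(E,D)$. By exactness, $e-e_1$ comes from $H^1(P,E;\mathbb Z/m)$. Induction on $r$ gives the decomposition.

Now apply Move 2 to each summand in turn. $\square$

### The inverse limit

Start with $P_0=S^d$ and $\mathcal F_0=\emptyset$. We construct admissible maps $P_{n+1}\to P_n$ with $\dim P_n\le d$.

When $P_n$ has been constructed, fix a triangulation. Let $\mathcal D_n$ consist of all subcomplexes of its iterated barycentric subdivisions, together with the preimages of all members of $\mathcal D_{n-1}$. This countable family gives countably many tasks:

* **(a)** For $K,L\in\mathcal D_n$ with $K\subset\operatorname{int}L$, add $(K,L)$ to the family $\mathcal F$.
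* **(b)** For $D\in\mathcal D_n$, $m\ge2$ and $e\in H^1(D;\mathbb Z/m)$, extend $e$ to the whole space.
* **(c)** For $D\in\mathcal D_n$ and a torsion class in $H^2(P_n,D)$, kill that class.

By a diagonal enumeration, perform one task at each step, so that the pullback of every task is eventually treated. Use the identity map for (a), Move 1 for (b), and Lemma 7.2 for (c). Finish each step with Move 3. Every $\mathcal F_n$ is finite.

Let $X=\varprojlim P_n$, with projections $\pi_n$. This is a compact metrizable space with $\dim X\le d$. By continuity of Čech cohomology and admissibility, $H^d(X;\mathbb Q)\ne0$. Thus $\dim X=d$.

Let $K=\pi_n^{-1}(D)$ with $D\in\mathcal D_n$. Continuity and tasks (b) and (c) show that:

* $H^1(X;\mathbb Z/m)\to H^1(K;\mathbb Z/m)$ is onto for every $m$;
* $H^2(X,K)$ is torsion-free.

Taking $D=\emptyset$ shows that $H^2(X)$ is torsion-free. Also $N_X(K)\subset H^2(X,K)$ is torsion-free.

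The group $N_X(K)$ is also divisible. Given $z\in H^1(K)$ and $m\ge2$, extend the reduction of $z$ modulo $m$ to $X$. The extension has zero Bockstein, so it is the reduction of some $w\in H^1(X)$. Then $z-w|_K\in mH^1(K)$. Hence $N_X(K)$ is a $\mathbb Q$-vector space.

Finally, let $U\subset X$ be open and $C\subset U$ compact. For large $n$, the compact sets $\pi_n(C)$ and $\pi_n(X\setminus U)$ are disjoint. Choose $D,E\in\mathcal D_n$ with
$$\pi_n(C)\subset\operatorname{int}D,\qquad D\subset\operatorname{int}E,\qquad E\cap\pi_n(X\setminus U)=\emptyset.$$
Put $K=\pi_n^{-1}(D)$ and $L=\pi_n^{-1}(E)$. Then $C\subset\operatorname{int}K$ and $K\subset L\subset U$.

Once task (a) has been performed for $(D,E)$, the corresponding rank is finite and constant along the sequence. By continuity, $q_X(K,L)<\infty$.

Repeating this choice gives an exhaustion of $U$ satisfying Lemma 7.1. So $X$ is phantom-free, and Theorem A shows that $\mathrm{TM}(C(X,M_n))$ is closed. $\square$

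## References

[AS1] R. J. Archbold and D. W. B. Somerset, *Quasi-standard C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 107 (1990), 349–360.

[AS2] R. J. Archbold and D. W. B. Somerset, *Multiplier algebras of $C_0(X)$-algebras*, Münster J. Math. 4 (2011).

[AST] R. J. Archbold, D. W. B. Somerset and R. M. Timoney, *On the central Haagerup tensor product and completely bounded mappings of a C\*-algebra*, J. Funct. Anal. 226 (2005).

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[Dr] A. N. Dranishnikov, *Cohomological dimension theory of compact metric spaces*, arXiv:math/0501523.

[G] I. Gogić, *Central Haagerup tensor products and completely bounded maps under strong Morita equivalence*, arXiv:2609.39241.

[GT] I. Gogić and R. M. Timoney, *The closure of two-sided multiplications on C\*-algebras and phantom line bundles*, Int. Math. Res. Not. 2018, no. 2, 607–640. Numbering follows arXiv:1601.06848.

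[S] D. W. B. Somerset, *The central Haagerup tensor product of a C\*-algebra*, J. Operator Theory 39 (1998).
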